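# Minimax Estimation of the Loading Spaces in the Main Effects Matrix Factor Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimax rate, up to constants, for estimating the loading spaces in the main effects factor model (MEFM) of Lam and Cen. The factors may have arbitrary and unequal strengths. The noise is heteroscedastic and serially dependent, with only four moments. We give a necessary and sufficient condition for both loading spaces to be consistently estimable, and we show that under it each can be estimated at the rate available when the other is known. We also find the rate when only one space is estimable. The estimator has no tuning parameter other than the rank. A polynomial-time version attains the same rate above the usual spectral threshold for tensor PCA.

*Key words and phrases:* Weak factors; main effects; minimax lower bound; heavy tails; Tucker decomposition.

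## 1 Introduction

Matrix factor models summarise a $p\times q$ time series by two loading spaces and a small core series (Wang et al., 2019; Chen and Fan, 2023). Lam and Cen (2024) added unrestricted time-varying main effects and obtained MEFM:
$$Y_t=\mu_t1_p1_q'+\alpha_t1_q'+1_p\beta_t'+A_rF_tA_c'+E_t,\qquad t=1,\dots,T.\tag{1.1}$$
Sparse and multilevel versions are studied by Cen et al. (2025) and Liu et al. (2026).

Let the eigenvalues of $A_r'A_r$ and $A_c'A_c$ have orders $a_j=p^{\delta_{r,j}}$, $j\le k_r$, and $b_l=q^{\delta_{c,l}}$, $l\le k_c$, listed in decreasing order. Put
$$\omega=a_1b_1,\qquad \omega_r=a_{k_r}b_1,\qquad \omega_c=a_1b_{k_c}.$$
Theorem 2 of Lam and Cen (2024) bounds the squared error for the row loading space by
$$\frac{p^2q}{T\omega_r^2}+\frac{pq^2}{\omega_r^2}.\tag{1.2}$$
It assumes that every exponent $\delta$ exceeds $1/2$, and that (1.2) and its column counterpart tend to zero. The latter requirement is their Assumption (R1).

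Projection improves on (1.2). For pervasive factors, Yu et al. (2022) obtain $(Tq)^{-1}+(pq)^{-2}+(Tp)^{-2}$. Han et al. (2024) treat weak factors when the noise is serially uncorrelated. Chen and Lam (2024) allow weak factors, serial correlation and four moments, under a condition on sums of loadings.

The most recent bound we know for dependent noise is Theorem 2 of Chen et al. (2026). For equal strengths, exponential tails and exponential mixing, it gives
$$\frac{(p+q)\lambda}{T\omega}+\frac{(p+q)^2\lambda}{T\omega^2}+\frac1{\omega^2},\qquad\lambda=\log\{T(p+q)\},\tag{1.3}$$
provided $\omega$ exceeds a multiple of $pq\sqrt{\lambda/T}+p+q$. Several of these papers permit more general cross-sectional dependence than MEFM does.

Optimality results are available for serially independent noise. Zhang and Xia (2018) treat Gaussian tensors. Cen et al. (2026) treat Gaussian tensor factor models with comparable strengths under privacy constraints. Auddy and Yuan (2022) study rank-one tensors with heavy tails.

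Three questions are left by these results. How weak can the factors of MEFM be? Which terms in the bounds are unavoidable? What can be said about one loading space when the other cannot be estimated?

We answer them under the factor and noise assumptions of Lam and Cen (2024). Firstly, both spaces are consistently estimable if and only if
$$\omega_r\to\infty,\qquad\omega_c\to\infty,\qquad\frac p{T\omega_r}+\frac q{T\omega_c}\to0.\tag{R0}$$
Secondly, under (R0) the minimax squared error for the row space is of order
$$\frac p{T\omega_r}+\frac1{\omega_r^2}.\tag{1.4}$$
If the loadings have bounded entries and $b_1\to\infty$, the last term becomes $a_{k_r}^{-3}b_1^{-4}$. Thirdly, without (R0), the row problem is governed by the effective strength $\omega_r/\{1+q/(T\omega)\}$, and its rate jumps to a constant at $T\omega^2\asymp q$.

Section 2 collects notation. Section 3 describes the estimator, and Section 4 states the assumptions and results. All proofs are in Section 5.

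## 2 Notations

We write $[m]=\{1,\dots,m\}$ and $M_m=I_m-m^{-1}1_m1_m'$. The $j$-th coordinate vector is $e_j$, and $\circ$ is the entrywise product. The spectral, Frobenius and maximum-entry norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_{\max}$. The largest absolute column sum is $\|\cdot\|_1$.

The loss $\mathcal D(A,B)$ is the spectral norm of the difference between the orthogonal projectors onto the column spaces of $A$ and $B$. If $\hat Q$ has $k_r$ orthonormal columns, then $\min_H\|\hat Q-A_rH\|_F^2$ lies between $\mathcal D^2(\hat Q,A_r)$ and $k_r\mathcal D^2(\hat Q,A_r)$. Hence $\mathcal D^2$ is directly comparable with (1.2).

The symbols $\lesssim$ and $\asymp$ hide constants depending only on the constant $K$ of Section 4.1. We write $X\gtrsim_PY$ if for every $\pi>0$ there is $\eta>0$ with $\liminf\mathbb P(X\ge\eta Y)\ge1-\pi$.

## 3 Model and Estimation

### 3.1 Removing the main effects

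Write $C_t=A_rF_tA_c'$. We use the identification condition of Lam and Cen (2024).

**(IC1)** *$1_p'\alpha_t=1_q'\beta_t=0$ for all $t$, $1_p'A_r=0$ and $1_q'A_c=0$.*

Double centring gives
$$L_t:=M_pY_tM_q=C_t+M_pE_tM_q.$$
We use the data only through $L_t$, so the main effects can be arbitrary.

### 3.2 Estimation of the loading spaces

We describe the row estimator, with $k_r$ known as in the theorem we are improving. The column estimator is obtained by transposing the data.

Let $n=\lfloor T/2\rfloor$. For a matrix series $Z_t$ and $s\in\mathbb R^n$, put
$$Z(s)=\frac1n\sum_{t=1}^ns_tZ_t,\qquad Z^+(s)=\frac1n\sum_{t=1}^ns_tZ_{t+n}.$$
There is an *exhaustive* version and a *spectral* version. Ties are broken by a fixed rule, and $\operatorname{sign}(0)=1$.

**Step 1 (Split).** Assign the columns independently and uniformly to three groups $J_1,J_2,J_3$. Let $\Pi_m$ be the projector onto the vectors that are supported on $J_m$ and sum to zero.

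**Step 2 (Pilot).** Define
$$\Delta(s,\tilde s)=L(s)\Pi_1L(\tilde s)'-L^+(s)\Pi_1L^+(\tilde s)'.$$
In the exhaustive version, $(\hat s,\check s)$ maximises $\|\Delta(s,\tilde s)\|$ over $s,\tilde s\in\{\pm1\}^n$.

In the spectral version, form the $n\times n$ matrix
$$\Psi_{tt'}=n^{-1}\operatorname{tr}\big(L_t\Pi_1L_{t'}'-L_{t+n}\Pi_1L_{t'+n}'\big).$$
Take a unit eigenvector $f$ for its eigenvalue of largest modulus, and set $\hat s=\operatorname{sign}(\Psi f)$ and $\check s=\operatorname{sign}(\Psi\hat s)$.

In both versions, $\hat u$ is a leading left singular vector of $\Delta(\hat s,\check s)$.

**Step 3 (Cross product).** For $m=2,3$, put $v_m=\Pi_mL(\hat s)'\hat u$ and $v_m^+=\Pi_mL^+(\hat s)'\hat u$. Form
$$\hat H=\frac1n\sum_{t=1}^n(L_tv_2-L_{t+n}v_2^+)(L_tv_3-L_{t+n}v_3^+)'.\tag{3.1}$$

**Step 4 (Dominant column).** Let $h_j=\max_{s\in\mathcal S}\|L(s)e_j\|$, and let $\hat j$ maximise $h_j$. Here $\mathcal S=\{\pm1\}^n$ in the exhaustive version. In the spectral version $\mathcal S=\{s:\|s\|\le\sqrt n\}$, so that $h_j$ is a singular value.

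If $\|\hat H\|\ge h_{\hat j}^4$, let $\hat Q_r$ consist of the leading $k_r$ left singular vectors of $\hat H$. Otherwise use those of $n^{-1}\sum_{t\le n}L_te_{\hat j}e_{\hat j}'L_t'$.

**Remark 1.** Estimating a direction $v_m$ and projecting the same noise on it creates a bias. Subtracting the same expression at lag $n$ cancels this bias exactly, however slowly the autocorrelations decay. The cross product removes the bias due to heteroscedasticity. Step 4 covers column loadings that are too concentrated to survive a random split.

Several ingredients are borrowed. Projection on a single strong direction is used by Chen and Lam (2024). Cross products of independent parts of the data are used by Yata and Aoshima (2010). The search over signs comes from $L_1$ principal components (Markopoulos et al., 2014), and the spectral pilot is a form of tensor unfolding (Richard and Montanari, 2014).

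## 4 Assumptions and Theoretical Results

### 4.1 Assumptions

Fix $k_r$ and $k_c$, and fix a constant $K$ that is sufficiently large in terms of them. The strengths are any numbers with $p\ge a_1\ge\dots\ge a_{k_r}\ge1$ and $q\ge b_1\ge\dots\ge b_{k_c}\ge1$.

**(L1)** (Factor strength) *The loadings are nonrandom. The $j$-th eigenvalue of $A_r'A_r$ lies in $[a_j/K,Ka_j]$, and the $l$-th eigenvalue of $A_c'A_c$ lies in $[b_l/K,Kb_l]$.*

**(F1)** (Factors) *$F_t=\sum_{w\ge0}\phi_{f,w}X_{f,t-w}$.*

**(E1)** (Noise) *$E_t=B_rG_tB_c'+U_t$, where*
$$G_t=\sum_{w\ge0}\phi_{e,w}X_{e,t-w},\qquad U_t=\Sigma\circ\sum_{w\ge0}\phi_wX_{t-w}.$$
*The nonrandom matrices $B_r,B_c$ have at most $K$ columns, and $\|B_r\|_1,\|B_c\|_1,\|\Sigma\|_{\max}\le K$.*

**(E2)** (Innovations) *All entries of $\{X_{f,t}\}$, $\{X_{e,t}\}$ and $\{X_t\}$ are independent, with mean 0, variance 1 and fourth moment at most $K$. Each of the three coefficient sequences has sum of squares 1 and absolute sum at most $K$.*

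Let $\mathcal P$ be the class of models satisfying (IC1) and these four conditions. They follow from the conditions of Lam and Cen (2024), after conditioning on the loadings if these are random. We do not use their mixing condition, their condition (R1), or their lower bounds on the exponents and noise variances.

Bounded loadings are often assumed in this literature. We therefore also consider the subclass $\mathcal P_b$ in which $\|A_r\|_{\max},\|A_c\|_{\max}\le K$.

### 4.2 Rate of convergence

Define
$$\kappa_r=\frac{\omega_r}{1+q/(T\omega)},\qquad\rho_r=\frac p{T\kappa_r}+\frac p{T\kappa_r^2},\qquad\tau_r=\begin{cases}\omega_r^{-2}&\text{on }\mathcal P,\\[2pt] a_{k_r}^{-3}b_1^{-4}&\text{on }\mathcal P_b.\end{cases}$$

**Theorem 1.** *For every $\pi\in(0,1)$ there is $K_0=K_0(K,\pi)$ with the following property. Suppose $\min(T,p,q)\ge K_0$ and $T\omega^2\ge K_0q$. Then the exhaustive estimator satisfies*
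$$\mathbb P\big\{\mathcal D^2(\hat Q_r,A_r)>K_0(\rho_r+\tau_r)\big\}\le\pi$$
*for every model in $\mathcal P$. If also $b_1\ge K_0$, this holds on $\mathcal P_b$ with the corresponding smaller $\tau_r$. The spectral estimator has the same guarantees if $T\omega^2\ge K_0pq$.*

### 4.3 Optimality

**Theorem 2.** *There are $c_0,K_1>0$, depending only on $K$, such that the following holds for either class whenever $\min(p,q)\ge K_1$. For every estimator $\tilde Q$, possibly randomised, some model in the class has*
$$\mathbb P\big\{\mathcal D^2(\tilde Q,A_r)\ge c_0\min(1,\rho_r+\tau_r)\big\}\ge1/2.$$
*If $T\omega^2\le c_0q$, then $\min(1,\rho_r+\tau_r)$ may be replaced by $1$.*

The minimax rate is therefore $\min(1,\rho_r+\tau_r)$ above the threshold $T\omega^2\asymp q$, and constant below it. The models used in the proof are serially independent and have Gaussian noise. Thus neither serial dependence nor heavy tails change the rate.

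**Corollary 3.** *Let $T,p,q\to\infty$. Both loading spaces can be estimated consistently, uniformly over $\mathcal P$, if and only if (R0) holds. In that case*
$$\mathcal D^2(\hat Q_r,A_r)=O_P\Big(\frac p{T\omega_r}+\frac1{\omega_r^2}\Big),\qquad\mathcal D^2(\hat Q_c,A_c)=O_P\Big(\frac q{T\omega_c}+\frac1{\omega_c^2}\Big),$$
*and both rates are minimax optimal. Assumption (R1) of Lam and Cen (2024) implies (R0), and under it the spectral estimator attains these rates.*

Compared with (1.2), the first term is smaller by the factor $pq/\omega_r$ and the second by the factor $pq^2$. For bounded pervasive loadings the minimax rate is $(Tq)^{-1}+p^{-3}q^{-4}$. In particular, the term $(Tp)^{-2}$ in the bound of Yu et al. (2022) can be removed in this model.

When $T\asymp p\asymp q$ and all exponents equal $\delta$, the guarantees compare as follows.

| Result | Range | Squared error |
|---|---|---|
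| Lam and Cen (2024), (1.2) | $\delta>3/4$ | $p^{3-4\delta}$ |
| Chen et al. (2026), (1.3) | $\delta>3/4$ | $p^{-2\delta}\log p$ |
| Theorem 1, spectral | $\delta>1/4$ | $p^{-2\delta}$ |
| Theorem 1, exhaustive | $\delta>0$ | $p^{-2\delta}$ |

When $q\gg T\omega$, the column space is not estimable, but the row space may be. For example, take $T=p$, $q=p^3$ and $\omega=\omega_r=p^{3/2}$. The minimax rate is then $p^{-1}$, whereas (1.4) is $p^{-3/2}$. Cai and Zhang (2018) found an analogous effect for a single noisy matrix.

**Remark 2.** The other three rates in Theorem 2 of Lam and Cen (2024), those for $\mu_t$, $\alpha_t$ and $\beta_t$, are already optimal. With independent standard Gaussian noise, their estimators are sufficient for the main effects. They form independent Gaussian shift experiments with covariances $(pq)^{-1}$, $M_p/q$ and $M_q/p$. The minimax mean squared errors in that submodel are thus $(pq)^{-1}$, $(p-1)/q$ and $(q-1)/p$.

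**Remark 3.** We locate the jump at $T\omega^2\asymp q$ only up to constants, and we prove no computational lower bound. The spectral condition $T\omega^2\gtrsim pq$ says that the signal $\sqrt{T\omega}$ exceeds $(pqT)^{1/4}$. For Gaussian tensors with comparable dimensions, Zhang and Xia (2018) show that this order is needed in polynomial time, assuming a planted clique conjecture for hypergraphs.

## 5 Appendix: Proof of all theorems and lemmas

Write $k=k_r$. Let $W$ be the matrix with rows $(\operatorname{vec}(F_t)',\operatorname{vec}(F_{t+n})')$, $t\in[n]$, and define $W_e$ in the same way from $G_t$. Put
$$\gamma=\sum_w\phi_{f,w}\phi_{f,w+n}.$$

### 5.1 Proof of Theorems

***Proof of Theorem 1.*** Put $\epsilon=(\rho_r+\tau_r)^{1/2}$. If the theorem fails, there is a sequence of counterexamples with $K_0\to\infty$. Since $\mathcal D\le1$, along this sequence $\epsilon\to0$. Moreover $T,p,q$ and $T\omega^2/q$ diverge. So does $T\omega^2/(pq)$ in the spectral case, and so does $b_1$ on $\mathcal P_b$.

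It suffices to prove $\mathcal D(\hat Q_r,A_r)=O_P(\epsilon)$ along a subsequence. Lemmas 1 and 3–6 refer to this sequence. Since $\kappa_r\le\min(\omega,T\omega^2/q)$, we have
$$\omega_r\to\infty,\qquad p/n=o(\omega),\qquad q(p+n)/n^2=o(\omega^2).\tag{5.1}$$

Set $\sigma^2=\omega+q/T=\omega\omega_r/\kappa_r$. Let $(\chi_r,\chi_c)$ be $(1,1)$ on $\mathcal P$ and $(a_k^{-1/2},b_1^{-1/2})$ on $\mathcal P_b$. Then $\tau_r=\chi_r^2\chi_c^4/\omega_r^2$.

For any random vectors $v_2,v_2^+,v_3,v_3^+$ orthogonal to $1_q$, let $H$ be the matrix (3.1), and define
$$x_m=A_c'v_m,\qquad x_m^+=A_c'v_m^+,\qquad N_m=(U_tv_m-U_{t+n}v_m^+)_{t\in[n]}\in\mathbb R^{p\times n},$$
$$\theta=x_2'x_3+x_2^{+\prime}x_3^+-\gamma(x_2'x_3^++x_2^{+\prime}x_3).$$
Call the four vectors *admissible* if each of them, denoted $v$, satisfies
$$\|A_c'v\|=O_P(\sqrt{b_1\omega}),\qquad\|B_c'v\|=O_P(\chi_c\sqrt\omega),\tag{5.2}$$
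and if
$$\|N_m(W,W_e)\|=O_P(\sigma\sqrt{pn}),\qquad n^{-1}\|N_2N_3'\|=O_P(\omega\omega_r\epsilon).\tag{5.3}$$
By Lemma 5, the vectors of Step 3 are admissible. Passing to a subsequence, $\ell=\max_j\|A_c'e_j\|^2/b_1$ either tends to zero or is bounded away from zero.

*Case 1: $\ell\to0$.* This always holds on $\mathcal P_b$. Let
$$g=F(\hat s)'A_r'\hat u,\qquad g^+=F^+(\hat s)'A_r'\hat u.$$
Both have norm $O_P(\sqrt{a_1})$. Put $x=A_c'A_cg/3$ and $x^+=A_c'A_cg^+/3$. Lemmas 4 and 5 give
$$x_m=x+o_P(\sqrt{b_1\omega}),\qquad x_m^+=x^++o_P(\sqrt{b_1\omega}),\qquad\|A_cg\|^2+\|A_cg^+\|^2\gtrsim_P\omega.$$
Since $\|A_cg\|^2\le3\|g\|\|x\|$, and similarly for $g^+$, it follows that $\|x\|+\|x^+\|\gtrsim_P\sqrt{b_1\omega}$. By Lemma 1,
$$\theta\ge(1-|\gamma|)(\|x\|^2+\|x^+\|^2)-o_P(b_1\omega)\gtrsim_Pb_1\omega.$$
Lemma 6 now gives $\|\hat H\|\gtrsim_P\omega^2$, while Lemma 3 gives $h_{\hat j}^4=o_P(\omega^2)$. Hence $\hat H$ is selected with probability tending to one. Its error is $O_P(\epsilon)$ by Lemma 6.

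*Case 2: $\ell$ is bounded away from zero.* Lemma 3 gives $h_{\hat j}^4\gtrsim_P\omega^2$ and $\|A_c'e_{\hat j}\|^2\gtrsim_Pb_1$.

On the event that $\hat H$ is selected, we have $\|\hat H\|\ge h_{\hat j}^4$. The first part of Lemma 6 then gives $|\theta|\gtrsim_Pb_1\omega$ on that event, and the second part bounds the error by $O_P(\epsilon)$.

For the other event, fix $\pi>0$. For some $\eta>0$, with probability eventually at least $1-\pi$, the index $\hat j$ belongs to
$$\{j:\|A_c'e_j\|^2\ge\eta b_1\}.$$
This set is nonrandom and has at most $k_cK/\eta$ elements. For each of them take $v_2=v_3=\sqrt\omega M_qe_j$ and $v_2^+=v_3^+=0$. These vectors are admissible by Lemma 5, and $\theta\ge\eta b_1\omega$. The matrix $H$ is $\omega$ times the single-column matrix of Step 4. Lemma 6 and a union bound finish the proof. $\square$

***Proof of Theorem 2.*** We bound the error below by $\min(1,\rho_r)$ and by $\tau_r$ separately. In all the models used, the main effects vanish, the series are serially independent, and $U_t$ has independent $N(0,1)$ entries.

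*Part 1: a packing in $\mathcal P_b$.* Take $B_r=0$, and let the factors be independent uniform signs. For $\zeta\in\{\pm1\}^m$, write $\langle\zeta\rangle=(2m)^{-1/2}\zeta\otimes(1,-1)'$.

Choose $k+1$ disjoint blocks of rows, each of size $2p_0$ with $p_0=\lfloor p/(2k+2)\rfloor$. Let $u_i$ be $\langle1_{p_0}\rangle$ placed in block $i$, for $i\le k$. By the Varshamov–Gilbert bound, there is a set $\mathcal H$ of vectors $\langle\zeta\rangle$ in the last block with $|\mathcal H|\ge2^{p_0/8}$ and pairwise inner products at most $3/4$.

For $0<\eta\le1/2$ and $h\in\mathcal H$, let $A_r$ have the columns
$$\sqrt{a_1}\,u_1,\ \dots,\ \sqrt{a_{k-1}}\,u_{k-1},\ \sqrt{a_k}\big(\sqrt{1-\eta^2}\,u_k+\eta h\big).$$
The resulting spaces are at mutual distance at least $\eta/2$.

Put $m=\lfloor q/(2k_c)\rfloor$. Let the columns of $A_c$ be $\sqrt{b_l}\langle\zeta_l\rangle$, placed in disjoint blocks, with independent uniform $\zeta_l\in\{\pm1\}^m$. Every such model belongs to $\mathcal P_b$.

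Let $P_h$ be the law of the data, averaged over the $\zeta_l$. Suppose there is a law $P_0$ with
$$\max_h\mathrm{KL}(P_h\|P_0)\le\tfrac14\log|\mathcal H|.\tag{5.4}$$
For large $p$, Fano's inequality then shows that $\mathcal D\ge\eta/4$ with probability at least $1/2$ in some model.

*Part 2: the term $\rho_r$.* Reveal the first $k-1$ rows of every $F_t$ as part of the data. This can only help the estimator. Let $P_0$ be obtained by deleting $\eta h$ from $A_r$. The column blocks are independent under both laws, so fix a block $l$.

Project each $Y_t$ on $u_1,\dots,u_k,h$ on the left, and on the $m$ normalised pair differences of the block on the right. All other coordinates are independent noise under both laws.

Let $\mathcal O$ consist of the revealed factors and the coordinates for $u_1,\dots,u_{k-1}$. Put $y=a_kb_l\le\omega_r$ and $S_{tj}=F_{t,kl}\zeta_{lj}/\sqrt m$. Under $P_h$, the coordinates for $u_k$ and $h$ are
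$$\sqrt{(1-\eta^2)y}\,S+Z_1,\qquad\eta\sqrt y\,S+Z_2,$$
where $Z_1,Z_2$ are independent standard Gaussian arrays. Define
$$\psi(z)=\mathbb E\,\mathrm{KL}\big(\operatorname{law}(\sqrt zS+Z_1\mid\mathcal O)\,\big\|\,\operatorname{law}(Z_1)\big)=\tfrac12zT-I(S;\sqrt zS+Z_1\mid\mathcal O).$$
Mutual information in a Gaussian channel is concave in the signal-to-noise ratio $z$ (Guo et al., 2005). Hence $\psi$ is convex, and it is nonnegative. By rotation invariance and the chain rule, the block contributes
$$\psi(y)-\psi((1-\eta^2)y)\le\eta^2\psi(2y)\tag{5.5}$$
to $\mathrm{KL}(P_h\|P_0)$.

We bound $\psi$ by the second moment method, as used for spiked tensors by Perry et al. (2020). Let $\zeta,\zeta^*$ be independent draws from the law of $\zeta_l$ given $\mathcal O$, and let $R=\zeta'\zeta^*/m$. Since $\mathrm{KL}\le\log(1+\chi^2)$,
$$\psi(z)\le\mathbb E\log\mathbb E[\cosh^T(zR)\mid\mathcal O].\tag{5.6}$$

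Given $\mathcal O$, the signs $\zeta_{lj}$ are independent. Their means are $\tanh(\lambda\zeta_{lj}+\sqrt\lambda\xi_j)$, where the $\xi_j$ are standard normal and
$$\lambda=Tb_l\sum_{i<k}a_i/m\lesssim T\omega/q.$$
Put $\varrho=\min(1,T\omega/q)$, so that $\kappa_r\asymp\omega_r\varrho$. The conditional mean $\bar R$ of $R$ is the average of the squares of these means. Hence $\bar R\ge0$ and $\mathbb E\bar R^2\lesssim\varrho^2$. Hoeffding's lemma gives, conditionally on $\mathcal O$,
$$\mathbb Ee^{t(R-\bar R)}\le e^{t^2/(2m)}\quad(t\in\mathbb R),\qquad\mathbb Ee^{t(R-\bar R)^2}\le\sqrt2\quad(0\le t\le m/4).\tag{5.7}$$

Let $z\le2\omega_r$. If $\varrho=1$, then $\psi(z)\le Tz\lesssim T\kappa_r$. If $\varrho<1$, then $Tz^2/m\lesssim\kappa_r$, and $\cosh t\le e^{|t|}$ gives
$$\psi(z)\le\log2+Tz\,\mathbb E\bar R+T^2z^2/(2m)\lesssim1+T\kappa_r.$$
If $\kappa_r$ is below a sufficiently small constant, then $\varrho<1$ and $Tz^2\le m/4$. In this case $\cosh t\le e^{t^2/2}$ and $R^2\le2\bar R^2+2(R-\bar R)^2$ give
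$$\psi(z)\le Tz^2\,\mathbb E\bar R^2+\log\sqrt2\lesssim1+T\kappa_r^2.$$

In all cases, $\psi(2y)\lesssim1+T\min(\kappa_r,\kappa_r^2)\lesssim1+p/\rho_r$. By (5.5), condition (5.4) holds when $\eta^2$ is a sufficiently small multiple of $\min(1,\rho_r)$.

*Part 3: the range $T\omega^2\le c_0q$.* Take $\eta=1/2$, reveal nothing, and let $P_0$ be pure noise. Let $R$ be the overlap of two independent uniform sign vectors of length $m$. The calculation behind (5.6) gives
$$\mathrm{KL}(P_h\|P_0)\le\sum_l\log\mathbb E\prod_{i\le k}\cosh^T(a_ib_lR)\le k_c\log\mathbb Ee^{kT\omega^2R^2/2}.$$
For small $c_0$, this is at most $k_c\log\sqrt2$ by (5.7). Thus (5.4) holds for large $p$.

*Part 4: the term $\tau_r$.* We construct two models with the same law. Give the columns of $A_r$ disjoint supports, zero sums, entries of constant modulus on the support, and squared norms $a_j$. Construct $A_c$ likewise. Use supports of size 2 for $\mathcal P$, and of size comparable to the strength for $\mathcal P_b$. Leave two rows unused, and let $d$ be their normalised difference vector.

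Let $w$ be the last column of $A_r$, and put $\beta=\|A_c\|_1\ge1$. Take $B_r=d$ and $B_c=A_c/\beta$, with standard Gaussian $F_t$ and $G_t$. Then
$$C_t+B_rG_tB_c'=(A_r,\ d/\beta)\binom{F_t}{G_t}A_c'.$$
Rotating the last two columns of $(A_r,d/\beta)$ does not change the law of the data. Rotation by an angle $\varphi$ replaces $w$ and $B_r$ by
$$\tilde w=w\cos\varphi+(d/\beta)\sin\varphi,\qquad\tilde B_r=d\cos\varphi-\beta w\sin\varphi.$$
Choose $\sin\varphi=(2\beta\|w\|_1)^{-1}$. Then $\|\tilde B_r\|_1\le2$ and $3a_k/4\le\|\tilde w\|^2\le a_k$, so the new model belongs to the same class.

The two row spaces are at distance at least $(2\beta^2\|w\|_1\sqrt{a_k})^{-1}$. The pair $(\beta,\|w\|_1)$ has order $(\sqrt{b_1},\sqrt{a_k})$ for $\mathcal P$ and $(b_1,a_k)$ for $\mathcal P_b$. In both cases the distance is $\gtrsim\sqrt{\tau_r}$. In one of the two models, any estimator errs by at least half this distance with probability at least $1/2$. $\square$

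***Proof of Corollary 3.*** Necessity follows from Theorem 2 and its transpose, because $\kappa_r\le\omega_r$.

Under (R0), the inequality $\omega\ge\omega_c$ gives $q/(T\omega)\to0$. Hence $\kappa_r\asymp\omega_r$, $\rho_r\asymp p/(T\omega_r)$ and $T\omega^2/q\to\infty$. Theorems 1 and 2 now apply, and so do their transposes.

Finally, suppose (1.2) tends to zero. Then $\omega_r\to\infty$ and $T\omega^2/(pq)\to\infty$. Also $p/(T\omega_r)\to0$, because $\omega_r\le pq$. The same argument applies to the columns. $\square$

### 5.2 Lemmas and proofs

Besides standard inequalities, we use the following four results.

**(T1)** (Latała, 2005) A matrix $X$ with independent centred entries satisfies
$$\mathbb E\|X\|\lesssim\max_i\Big(\sum_j\mathbb EX_{ij}^2\Big)^{1/2}+\max_j\Big(\sum_i\mathbb EX_{ij}^2\Big)^{1/2}+\Big(\sum_{i,j}\mathbb EX_{ij}^4\Big)^{1/4}.$$

**(T2)** (Decoupling; Vershynin, 2018, Section 6.1) Let the $X_\iota$ be independent and centred, with an independent copy $X^*$. For vector coefficients $\Theta_{\iota\iota'}$ and any seminorm $\nu$,
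$$\mathbb E\nu\Big(\sum_{\iota\ne\iota'}X_\iota X_{\iota'}\Theta_{\iota\iota'}\Big)\le4\,\mathbb E\nu\Big(\sum_{\iota,\iota'}X_\iota X^*_{\iota'}\Theta_{\iota\iota'}\Big).$$
Infinite sums with square-summable coefficients are covered by taking $L^2$ limits.

**(T3)** (Boucheron et al., 2005, Theorem 2) Let $Z$ be a function of independent variables $X_\iota$, and let $Z_\iota^*$ be its value when $X_\iota$ is resampled. Put $V=\sum_\iota\mathbb E[(Z-Z_\iota^*)_+^2\mid X]$. Then $\mathbb E(Z-\mathbb EZ)_+^4\lesssim\mathbb EV^2$.

**(T4)** (Wedin, 1972) Let $H_0$ have rank $k$, smallest nonzero singular value $\lambda$, and left and right singular bases $Q,Q^*$. If $\|R\|\le\lambda/3$, the leading left singular $k$-space of $H_0+R$ is within $2\max(\|RQ^*\|,\|R'Q\|)/\lambda$ of the column space of $Q$.

Call an array *standard* if its entries are independent and centred, with fourth moments at most one. For nonrandom $v$, put $\mathcal U(v)=(U_1v,\dots,U_nv)$. Then
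$$\mathcal U(v)=\sum_w\phi_w\big((\Sigma\circ X_{t-w})v\big)_{t\in[n]}.\tag{5.8}$$
Each matrix in this sum is a standard matrix multiplied by a number $\lesssim\|v\|$. By (T1),
$$\mathbb E\|\mathcal U(v)\|\lesssim\|v\|(\sqrt p+\sqrt n).\tag{5.9}$$
The same holds for the shifted version $\mathcal U^+(v)=(U_{n+1}v,\dots,U_{2n}v)$.

**Lemma 1.** *We have $1-|\gamma|\gtrsim1$, $\|W_e\|=O_P(\sqrt n)$, and*
$$n^{-1}W'W=\begin{pmatrix}1&\gamma\\\gamma&1\end{pmatrix}\otimes I+O_P(n^{-1/2}),\qquad n^{-1}W'W_e=O_P(n^{-1/2}).$$
*Moreover, $\varsigma:=\inf_{x:Wx\ne0}\|Wx\|_1/(\sqrt n\|Wx\|)\gtrsim_P1$.*

***Proof.*** Fix two innovation series and two lags. The centred products of the lagged innovations are uncorrelated over time and have bounded variance. Their average is therefore $O(n^{-1/2})$ in $L^2$. Summing over lags by Minkowski's inequality gives the moment statements.

Let $c_w=|\phi_{f,w}|$. Then $2(1-|\gamma|)\ge\sum_{w\ge0}(c_w-c_{w+n})^2$. Since $\sum c_w^2=1$ and $\sum c_w\le K$, some $c_{w_0}$ is at least $1/K$. With $M=\lceil2K^2\rceil$, one of $c_{w_0+n},\dots,c_{w_0+Mn}$ is at most $1/(2K)$. Hence one of the differences has modulus at least $1/(2KM)$, which proves $1-|\gamma|\gtrsim1$.

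It follows that the smallest eigenvalue of $n^{-1}W'W$ is $\gtrsim_P1$. Also $\sup_{\|x\|=1}\|Wx\|_4^4\le\sum_t\|W_{t\cdot}\|^4=O_P(n)$. Hölder's inequality $\|y\|^3\le\|y\|_1\|y\|_4^2$ gives the last claim. $\square$

**Lemma 2.** *Let $(X_t)_{t\in[n]}$ and $(X_t^*)_{t\in[n]}$ be independent standard arrays of $p\times q$ matrices, for any $n,p,q\ge1$. Put $d=p+n$ and $X[s]=n^{-1/2}\sum_ts_tX_t$. With suprema over $s,\tilde s\in[-1,1]^n$,*
$$\mathbb E\sup\|X[s]X^*[\tilde s]'\|\lesssim\sqrt{qd}+d,\tag{5.10}$$
$$\mathbb E\sup\big\|X[s]X[\tilde s]'-\mathbb EX[s]X[\tilde s]'\big\|\lesssim\sqrt{qd}+d.\tag{5.11}$$

***Proof.*** Suppose first that the entries have variances at most $\nu^2$ and bounded fourth moments. We have
$$\sup_s\|X[s]\|=n^{-1/2}\sup_{\|u\|=\|v\|=1}\sum_t|u'X_tv|.$$
Each summand has mean at most $\nu$. Let $\zeta$ be a vector of independent uniform signs. Symmetrisation, the contraction principle and (T1) give
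$$\mathbb E\sup_s\|X[s]\|\le\nu\sqrt n+2\,\mathbb E\|X[\zeta]\|\lesssim\nu\sqrt{d+q}+(pq)^{1/4}.\tag{5.12}$$
This proves (5.10) when $q\le d$.

Let $q>d$ and $\vartheta=(q/d)^{1/4}$. Split each entry as $X=X^b+X^h$, where $X^b$ is the centred version of $X1\{|X|\le\vartheta\}$. Then $|X^b|\le2\vartheta$ and $\operatorname{Var}X^h\le\vartheta^{-2}$. By (5.12),
$$\mathbb E\sup_s\|X^h[s]\|\lesssim(qd)^{1/4}.\tag{5.13}$$
Split $X^*$ in the same way. By independence, the product of the two heavy parts contributes $\lesssim\sqrt{qd}$.

For the other three products, restrict $s,\tilde s$ to sign vectors and the two test vectors to a $1/4$-net of the unit sphere in $\mathbb R^p$. This loses a factor of at most 2 and leaves at most $81^d$ choices.

For a mixed product, condition on the heavy part. Each test is then a linear form in independent centred variables bounded by $2\vartheta$. Its coefficient norm is at most the supremum in (5.13). Hoeffding's maximal inequality gives the bound $\vartheta\sqrt d\,(qd)^{1/4}=\sqrt{qd}$, up to a constant.

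For the product of the bounded parts, each test is $\sum_{j\le q}Z_jZ_j^*$ with all factors independent. Here $Z_j=\sum_\iota c_\iota X^b_\iota$ and $\sum c_\iota^2=1$. For integers $r\ge2$, symmetrisation and Khintchine's inequality give
$$\mathbb E|Z_j|^r\le(2\sqrt r)^r\,\mathbb E\Big\{\sum_\iota c_\iota^2(X_\iota^b)^2\Big\}^{r/2}\le(2\sqrt r)^r(2\vartheta)^{r-2}.$$
Hence $\mathbb E|Z_jZ_j^*|^r\le(4r)^r(4\vartheta^2)^{r-2}$. This is Bernstein's moment condition with variance factor $O(1)$ and scale $O(\vartheta^2)$. The expected maximum is therefore $\lesssim\sqrt{qd}+\vartheta^2d=2\sqrt{qd}$. This proves (5.10).

For (5.11), the terms involving two distinct entries are controlled by (T2) and (5.10). The remaining terms form a diagonal matrix, whose norm is at most
$$\max_i\frac1n\sum_t\Big|\sum_j(X_{t,ij}^2-\mathbb EX_{t,ij}^2)\Big|.$$
For each $i$ this average has $L^2$ norm at most $\sqrt q$. The maximum thus has mean at most $\sqrt{pq}$. $\square$

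**Lemma 3.** *There are $\lambda_-\gtrsim_P1$, $\lambda_+=O_P(1)$ and $r_0=o_P(\sqrt\omega)$ such that, for all $j$ simultaneously,*
$$\lambda_-\sqrt{a_1}\|A_c'e_j\|-r_0\le h_j\le\lambda_+\sqrt{a_1}\|A_c'e_j\|+r_0.$$

***Proof.*** With $C_t$ in place of $L_t$, the upper bound holds because $\|W\|=O_P(\sqrt n)$. For the lower bound, let $u_1$ be a leading left singular vector of $A_r$. Then
$$\max_{s\in\mathcal S}\|C(s)e_j\|\ge n^{-1}\sum_t|u_1'A_rF_tA_c'e_j|,$$
and Lemma 1 applies. The term $B_rG_tB_c'$ contributes $O_P(1)$, uniformly in $j$.

By (5.8), it remains to bound the maximum of $q$ possibly dependent variables $Z_j=n^{-1}\max_{s\in\mathcal S}\|\Xi_js\|$, where each $\Xi_j$ is a standard $p\times n$ matrix. By (T1), $\mathbb EZ_j\lesssim1+\sqrt{p/n}$.

Let $(u,s)$ maximise $u'\Xi_js$ over unit $u$ and $s\in\mathcal S$. The quantity $V$ in (T3) satisfies
$$V\le2n^{-2}\sum_{i,t}u_i^2s_t^2(\Xi_{j,it}^2+1).$$
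For sign vectors, $V\le2n^{-2}\max_i\sum_t(\Xi_{j,it}^2+1)$, so $\mathbb EV^2\lesssim p/n^2$. For the ball, $V\le2n^{-1}\max_{i,t}(\Xi_{j,it}^2+1)$, so $\mathbb EV^2\lesssim p/n$.

By (T3), $\mathbb E\max_j(Z_j-\mathbb EZ_j)_+$ is $\lesssim(pq/n^2)^{1/4}$ in the first case and $\lesssim(pq/n)^{1/4}$ in the second. These bounds are $o(\sqrt\omega)$ by (5.1) and by the spectral condition, respectively. $\square$

**Lemma 4.** *If $\ell\to0$, then $A_c'\Pi_mA_c=A_c'A_c/3+o_P(b_1)$ for each $m$, and*
$$\|C(\hat s)'\hat u\|+\|C^+(\hat s)'\hat u\|\gtrsim_P\sqrt\omega.$$

***Proof.*** Write $\Pi_m=P_m-o_mo_m'$, where $P_m$ is the coordinate projector of $J_m$ and $o_m=1_{J_m}/|J_m|^{1/2}$. Independence of the assignments gives
$$\mathbb E\|A_c'P_mA_c-A_c'A_c/3\|_F^2\le\sum_j\|A_c'e_j\|^4\lesssim\ell b_1^2.$$
Since $A_c'1_q=0$, we also have $\mathbb E\|A_c'1_{J_m}\|^2\lesssim b_1$. As $|J_m|\to\infty$ in probability, the first claim follows.

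Now condition on the partition. Let $\Delta_C$ and $\Psi_C$ be the matrices of Step 2 formed from $C_t$ instead of $L_t$.

*Uniform control of $\Delta$.* Over sign vectors $s$, we have $\sup\|C(s)\|=O_P(\sqrt\omega)$ and $\sup\|G(s)\|=O_P(1)$. By (5.9), any nonrandom matrix $A$ with boundedly many columns satisfies
$$\sup_s\|U(s)A\|=O_P\{\|A\|(1+\sqrt{p/n})\}.$$
Apply this to $\Pi_1A_c$, $\Pi_1B_c$ and $o_1$, and likewise in the second half of the sample. By (5.1), every term of $\Delta-\Delta_C$ is uniformly $o_P(\omega)$, except possibly
$$M_p\{U(s)P_1U(\tilde s)'-U^+(s)P_1U^+(\tilde s)'\}M_p.$$

The two products here have the same mean, by second-order stationarity. Expand each of them over pairs of lags. A pair involves at most $2n$ times, so (5.11) applies after padding the weights with zeros. Since the coefficients are absolutely summable, the display is uniformly
$$O_P\big[n^{-1}\{\sqrt{q(p+n)}+p+n\}\big].$$
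By (5.1), we conclude that
$$\sup_{s,\tilde s}\|\Delta(s,\tilde s)-\Delta_C(s,\tilde s)\|=o_P(\omega).\tag{5.14}$$

*Control of $\Psi$ in the spectral case.* Stack the vectors $\operatorname{vec}(L_t\Pi_1)$, $t\in[n]$, as the rows of a matrix. The parts due to $C_t$ and $G_t$ have norms $O_P(\sqrt{n\omega})$ and $O_P(\sqrt n)$. Their rows lie in a fixed subspace of bounded dimension, on which the part due to $U_t$ has norm $O_P(\sqrt n)$. The second half is treated identically. Thus all terms of $\Psi-\Psi_C$, other than the one quadratic in $U$, are $O_P(\sqrt\omega)$.

For that term, write $\Pi_1\otimes M_p$ as a signed sum of four projectors. Each has an orthonormal basis of at most $pq$ vectors with disjoint supports. In such a basis, the innovations form a matrix with independent entries and bounded fourth moments, with rows indexed by time.

The means of the two halves cancel again. For each pair of lags, apply (5.11) to a single matrix with at most $2n$ rows and $pq$ columns. This gives
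$$\|\Psi-\Psi_C\|=O_P(\sqrt\omega+\sqrt{pq/n})=o_P(\omega).\tag{5.15}$$

*The signal.* With $O=(A_c'\Pi_1A_c)\otimes(A_r'A_r)$, we have $\Psi_C=n^{-1}W\operatorname{diag}(O,-O)W'$. Lemma 1 and the first claim give $\|\Psi_C\|\gtrsim_P\omega$.

Let $\Psi^*$ be any symmetric matrix, and put $\delta=\|\Psi^*-\Psi_C\|$. The range of $\Psi_C$ lies in that of $W$, and $\varsigma\le1$. Hence, for all $y$,
$$\|\Psi^*y\|_1\ge\sqrt n\,(\varsigma\|\Psi^*y\|-2\delta\|y\|).$$
Construct $f,s,\tilde s$ from $\Psi^*$ by the spectral rule of Step 2. Then $\|\Psi^*s\|\ge f'\Psi^*s=\|\Psi^*f\|_1$ and $s'\Psi^*\tilde s=\|\Psi^*s\|_1$. Using the last display twice gives
$$k\|\Delta_C(s,\tilde s)\|\ge\operatorname{tr}\Delta_C(s,\tilde s)=n^{-1}s'\Psi_C\tilde s\ge\varsigma^2\|\Psi_C\|-6\delta.$$
The first inequality holds because $\Delta_C$ has rank at most $k$.

Take $\Psi^*=\Psi_C$ in the exhaustive case, and $\Psi^*=\Psi$ in the spectral case. By (5.14) and (5.15), both versions satisfy $\|\Delta(\hat s,\check s)\|\gtrsim_P\omega$. Hence $\|\hat u'\Delta_C(\hat s,\check s)\|\gtrsim_P\omega$. Since $\|C(\check s)\|$ and $\|C^+(\check s)\|$ are $O_P(\sqrt\omega)$, the second claim follows. $\square$

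**Lemma 5.** *The vectors of Step 3 are admissible, and*
$$x_m=A_c'\Pi_mA_cg+O_P(\sqrt{b_1}),\qquad x_m^+=A_c'\Pi_mA_cg^++O_P(\sqrt{b_1}).$$
*On $\mathcal P$, the vectors $v_2=v_3=\sqrt\omega M_qe_j$ and $v_2^+=v_3^+=0$ are admissible for any nonrandom sequence of indices $j$.*

***Proof.*** Condition on the partition, on $\{F_t\}$ and $\{G_t\}$, and on the innovations $X_{t,ij}$ with $j\in J_1$. This fixes $\hat s$ and $u=M_p\hat u$, and makes $N_2$ and $N_3$ independent. Write $v_m=\bar v_m+\xi_m$, where
$$\bar v_m=\Pi_m\{A_cg+B_cG(\hat s)'B_r'u\},\qquad\xi_m=\Pi_mU(\hat s)'u.$$
Decompose $v_m^+$ in the same way.

Set $\phi_w=0$ for $w<0$, and put $c_{t'}=n^{-1}\sum_{t\le n}\hat s_t\phi_{t-t'}$. Young's inequality gives $\sum_{t'}c_{t'}^2\le K^2/n$. Thus $\xi_m$ is centred, and its covariance matrix has norm $\lesssim1/n$.

We also have $\|B_c'\Pi_mA_c\|\lesssim\chi_c\sqrt{b_1}$. On $\mathcal P_b$ this follows from $\|\Pi_mA_c\|_{\max}\le2K$ and $\|B_c\|_1\le K$. Since $\chi_c\sqrt\omega\ge1$, these facts prove (5.2) and the expansions of $x_m$ and $x_m^+$.

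To prove (5.3), write
$$N_m=\mathcal U(\bar v_m)-\mathcal U^+(\bar v_m^+)+\mathcal U(\xi_m)-\mathcal U^+(\xi_m^+).$$
The last two matrices have equal means by stationarity, so we may centre both.

The matrix $\mathcal U(\xi_m)$ is a quadratic form in the innovations of group $J_m$. The coefficient of $X_{t',ij}^2$ is
$$\Sigma_{ij}^2(\Pi_m)_{jj}\,u_ic_{t'}\,e_i(\phi_{1-t'},\dots,\phi_{n-t'}).$$
The squared Frobenius norms of these coefficients sum to $\lesssim q/n$. Hence the centred diagonal part has expected Frobenius norm $\lesssim\sqrt{q/n}$.

By (T2), the off-diagonal part is dominated in every seminorm by $4\,\mathcal U(\xi_m^*)$. Here $\xi_m^*$ is an independent copy of $\xi_m$, and $\mathbb E\|\xi_m^*\|\lesssim\sqrt{q/n}$. The shifted term is treated identically.

Put
$$\hat\sigma=\max_m(\|\bar v_m\|+\|\bar v_m^+\|)+\sqrt{q/n}=O_P(\sigma).$$
Apply (5.8) to the two linear terms and, conditionally on the copies, to the two decoupled terms. For every seminorm $\nu$ with $\nu\le\Lambda\|\cdot\|_F$, we obtain
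$$\mathbb E\nu(N_m)\lesssim\hat\sigma\{\Lambda+\mathbb E\nu(\Xi_m)\}.\tag{5.16}$$
The law of $\Xi_m$ is a mixture of laws of standard $p\times n$ matrices. The mixing weights are proportional to $|\phi_w|$ times the norm of the vector concerned, so this law does not depend on $\nu$.

Taking $\nu(N)=\|N(W,W_e)\|_F$ gives the first bound in (5.3).

For the second, take $\Xi_2,\Xi_3$ independent of each other and of $N_2,N_3$. Apply (5.16) first to $N_2$ with $N_3$ fixed, and then to $N_3$. By (T1), and by (5.10) for single $p\times n$ matrices,
$$\mathbb E\|N_2N_3'\|\lesssim\hat\sigma^2\big(1+\mathbb E\|\Xi_2\|+\mathbb E\|\Xi_3\|+\mathbb E\|\Xi_2\Xi_3'\|\big)\lesssim\hat\sigma^2(\sqrt{pn}+p).$$
This proves the second bound, because
$$\sigma^2\Big(\sqrt{\frac pn}+\frac pn\Big)=\omega\omega_r\Big(\sqrt{\frac p{n\kappa_r^2}}+\frac p{n\kappa_r}\Big)\lesssim\omega\omega_r\epsilon.$$

For a single column, (5.2) is immediate, and $N_2=N_3=\sqrt\omega\,\mathcal U(M_qe_j)$ is independent of $(W,W_e)$. The first bound in (5.3) follows from (5.8). By (5.9), $n^{-1}\|N_2N_3'\|=O_P\{\omega(1+p/n)\}$. This is $O_P(\omega\omega_r\epsilon)$ on $\mathcal P$, where $\epsilon\ge1/\omega_r$. $\square$

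**Lemma 6.** *For admissible vectors, $\|H\|=|\theta|\,\|A_r\|^2+o_P(\omega^2)$. If $Q$ consists of the leading $k$ left singular vectors of $H$, then for every fixed $\eta>0$,*
$$\mathcal D(Q,A_r)\,1\{|\theta|\ge\eta b_1\omega\}=O_P(\epsilon).$$

***Proof.*** The matrix with columns $L_tv_m-L_{t+n}v_m^+$ equals $A_rS_m+R_m$, where
$$S_m=(F_tx_m-F_{t+n}x_m^+)_t,\qquad R_m=M_p(B_rV_m+N_m),\qquad V_m=(G_tB_c'v_m-G_{t+n}B_c'v_m^+)_t.$$
By (5.2), $S_m'$ is $W$ times a matrix of norm $O_P(\sqrt{b_1\omega})$. Similarly, $V_m'$ is $W_e$ times a matrix of norm $O_P(\chi_c\sqrt\omega)$.

Put $\Omega=S_2S_3'/n$, $\Gamma_2=R_2S_3'/n$ and $\Gamma_3=R_3S_2'/n$. Note that $\sigma\sqrt{p/n}\lesssim\sqrt{\omega\omega_r}\,\epsilon$. Lemma 1 and (5.3) give
$$\Omega=\theta I_k+o_P(b_1\omega),\qquad\|\Gamma_m\|=O_P(b_1\omega\sqrt{a_k}\,\epsilon),$$
$$R_2R_3'/n=M_pB_r\Omega_eB_r'M_p+O_P(\omega\omega_r\epsilon),\qquad\Omega_e:=V_2V_3'/n=O_P(\chi_c^2\omega).$$
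The first claim follows from the expansion
$$H=A_r\Omega A_r'+A_r\Gamma_3'+\Gamma_2A_r'+R_2R_3'/n.$$

On the event $|\theta|\ge\eta b_1\omega$, with probability tending to one $\Omega$ is invertible and $\|\Omega^{-1}\|\le2/(\eta b_1\omega)$. Completing the square gives $H=H_0+R$, where
$$H_0=(A_r+\Gamma_2\Omega^{-1})\,\Omega\,\big(A_r+\Gamma_3(\Omega')^{-1}\big)',\qquad R=R_2R_3'/n-\Gamma_2\Omega^{-1}\Gamma_3'.$$

Both outer factors of $H_0$ differ from $A_r$ by $O_P(\sqrt{a_k}\,\epsilon)$. Hence its left and right singular bases $Q_2,Q_3$ span spaces within $O_P(\epsilon)$ of the column space of $A_r$. Its $k$-th singular value is $\gtrsim_P\omega\omega_r$. Moreover,
$$R=M_pB_r\Omega_eB_r'M_p+O_P(\omega\omega_r\epsilon)=o_P(\omega\omega_r).$$

An orthonormal basis $Q_r$ for the column space of $A_r$ satisfies $\|B_r'Q_r\|\lesssim\chi_r$. On $\mathcal P_b$ this holds because $\|B_r'A_r\|\lesssim1$. Therefore $\|B_r'M_pQ_m\|=O_P(\chi_r+\epsilon)$. Now (T4) gives
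$$\mathcal D(Q,A_r)=O_P\Big\{\epsilon+\frac{\chi_c^2(\chi_r+\epsilon)}{\omega_r}\Big\}=O_P(\epsilon).\qquad\square$$

## References

Auddy, A. and Yuan, M. (2022). On estimating rank-one spiked tensors in the presence of heavy tailed errors. arXiv:2107.09660.

Boucheron, S., Bousquet, O., Lugosi, G. and Massart, P. (2005). Moment inequalities for functions of independent random variables. *Ann. Probab.* 33.

Cai, T. T. and Zhang, A. (2018). Rate-optimal perturbation bounds for singular subspaces with applications to high-dimensional statistics. *Ann. Statist.* 46.

Cen, Z., Liu, K. and Lam, C. (2025). Main effect factor models in high-dimensional matrix time series: identification and sparsity. arXiv:2508.12510.

Cen, Z., Wang, F. and Cho, H. (2026). Federated estimation of loading spaces in tensor factor models under differential privacy. arXiv:2611.01903.

Chen, B., Han, Y., Ji, T. and Xu, K. (2026). Estimation and inference for matrix factor models with unknown loading groups. arXiv:2612.15700.

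Chen, E. Y. and Fan, J. (2023). Statistical inference for high-dimensional matrix-variate factor models. *J. Amer. Statist. Assoc.* 118.

Chen, W. and Lam, C. (2024). Rank and factor loadings estimation in time series tensor factor model by pre-averaging. *Ann. Statist.* 52.

Guo, D., Shamai, S. and Verdú, S. (2005). Mutual information and minimum mean-square error in Gaussian channels. *IEEE Trans. Inform. Theory* 51.

Han, Y., Chen, R., Yang, D. and Zhang, C.-H. (2024). Tensor factor model estimation by iterative projection. *Ann. Statist.* 52.

Lam, C. and Cen, Z. (2024). Matrix-valued factor model with time-varying main effects. arXiv:2406.00128.

Latała, R. (2005). Some estimates of norms of random matrices. *Proc. Amer. Math. Soc.* 133.

Liu, K., Lam, C. and Cen, Z. (2026). Multilevel main effects matrix factor model. arXiv:2610.18335.

Markopoulos, P. P., Karystinos, G. N. and Pados, D. A. (2014). Optimal algorithms for $L_1$-subspace signal processing. *IEEE Trans. Signal Process.* 62.

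Perry, A., Wein, A. S. and Bandeira, A. S. (2020). Statistical limits of spiked tensor models. arXiv:1612.07728.

Richard, E. and Montanari, A. (2014). A statistical model for tensor PCA. *Adv. Neural Inf. Process. Syst.* 27.

Vershynin, R. (2018). *High-Dimensional Probability*. Cambridge University Press.

Wang, D., Liu, X. and Chen, R. (2019). Factor models for matrix-valued high-dimensional time series. *J. Econometrics* 208.

Wedin, P.-Å. (1972). Perturbation bounds in connection with singular value decomposition. *BIT* 12.

Yata, K. and Aoshima, M. (2010). Effective PCA for high-dimension, low-sample-size data with singular value decomposition of cross data matrix. *J. Multivariate Anal.* 101.

Yu, L., He, Y., Kong, X. and Zhang, X. (2022). Projected estimation for large-dimensional matrix factor models. *J. Econometrics* 229.

Zhang, A. and Xia, D. (2018). Tensor SVD: statistical and computational limits. *IEEE Trans. Inform. Theory* 64.
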